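\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{mathrsfs}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\dd}{\,\mathrm{d}}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)}}

\title[A short proof of blow-up with nonlinear strong damping]{A Short Proof of Finite-Time Blow-Up for Wave Equations with \(p\)-Laplacian Damping}
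\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B44; Secondary 35L72, 35D30.}
\keywords{nonlinear strong damping; finite-time blow-up; lifespan; singular time weight; potential well}

\begin{document}

\begin{abstract}
We give a short proof of the blow-up theorems of Liao and Zhang for
\(u_{tt}-\Delta u-\Delta_pu_t=|u|^{r-1}u\) in a bounded domain of
\(\mathbb R^3\), with \(2<p<r+1\leq6\) and data in
\(H_0^1(\Omega)\times L^2(\Omega)\). They cover negative energy, the unstable
set below the depth of the potential well, and a class of data at every
positive energy. The proof uses one functional, whose weight is a prescribed
multiple of \(1/(T-t)\). Two applications of Young's inequality and the
completion of a square show that the functional is unbounded as
\(t\uparrow T\), which is impossible if the solution exists beyond \(T\).
The resulting criterion contains that of Liao and Zhang and implies their
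explicit lifespan bounds.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns blow-up for the Dirichlet problem
\begin{equation}\label{eq:problem}
 \begin{cases}
 u_{tt}-\Delta u-\Delta_pu_t=|u|^{r-1}u,&x\in\Omega,\quad t>0,\\
 u=0,&x\in\partial\Omega,\quad t>0,\\
 u(0)=u_0,\quad u_t(0)=u_1,&x\in\Omega,
 \end{cases}
\end{equation}
posed in a bounded \(C^2\) domain \(\Omega\subset\mathbb R^3\). Here
\(\Delta_pw=\operatorname{div}(|\nabla w|^{p-2}\nabla w)\), and we write
\(p'=p/(p-1)\). Our standing assumption is
\begin{equation}\label{eq:range}
 2<p<r+1\leq6,\qquad (u_0,u_1)\in H_0^1(\Omega)\times L^2(\Omega).
\end{equation}

When the damping is linear or absent, blow-up is usually obtained from the
concavity method of Levine \cite{Levine1974a,Levine1974b} and the potential
well of Payne and Sattinger \cite{PS1975}. Gazzola and Squassina \cite{GS2006}
carried this out for the damping \(-\Delta u_t\). Georgiev and Todorova
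\cite{GT1994} treated the nonlinear friction \(|u_t|^{p-2}u_t\), using the
fact that the source potential controls \(\|u\|_{L^p}\). Levine and Serrin
\cite{LS1997} gave abstract theorems of this kind, and Vitillaro
\cite{Vitillaro1999} reached positive energies below the depth of the well.
For \eqref{eq:problem}, well-posedness is due to Rammaha and Wilstein
\cite{RW2012}, and global existence in the stable part of the well to
Rammaha, Toundykov, and Wilstein \cite{RTW2012}.

Blow-up for \eqref{eq:problem} was established recently by Liao and Zhang
\cite{LZ2026}, whose proof is the only earlier one known to us. They
identified two obstacles:
\begin{enumerate}
\item The solution need not take values in \(W_0^{1,p}(\Omega)\), so it
cannot serve as a test function.
\item Even for smooth data, testing the damping term produces
\(\|\nabla u\|_{L^p}\), which neither the elastic energy nor the source
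potential controls.
\end{enumerate}
They remove the first by testing with \(v=u-u_0+v_0\), where \(v_0\) is a
regular approximation of \(u_0\). For the second they use the functional
\[
 h+k\,(v,u_t)-\frac1\lambda k^{p-1}\mathcal R^p,\qquad
 k=a\mathcal R^\beta,\qquad
 \mathcal R(t)=\mathcal R_0+\int_0^t\|\nabla u_t(s)\|_{L^p}\dd s,
\]
where \(h\) is a constant minus the energy. Since \(k\) depends on the
solution, its derivative couples the damping to the inertia. The mixed terms
are absorbed by a coercivity estimate and a joint choice of \(\lambda\),
\(a\), and \(\mathcal R_0\). Growth bounds in terms of \(\mathcal R\) then
turn a linear differential inequality into a superlinear one.

We keep their multiplier \(v\) and the general shape of their functional, and
make two changes:
\begin{enumerate}
\item The weight is prescribed: \(k(t)=1/(\theta(T-t))\), where \(T\) is the
lifespan bound to be proved. Because \(k\) is not integrable on \((0,T)\), a
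linear inequality \(G'\geq\nu kG\) already forces blow-up.
\item We subtract a multiple of \(k^2\|v\|_{L^2}^2\). The inertial terms then
dominate a perfect square and never interact with the damping. The same term
bounds \(G\) from above, uniformly in \(k\).
\end{enumerate}
The quantity \(\mathcal R\), the absorption argument, the growth bounds, and
the superlinear inequality are no longer needed.
Lemma~\ref{lem:functional} below replaces \cite[Lemmas~3.2--3.4]{LZ2026}, as
well as the separate argument given there for positive energy. Our integrating
factor is a power of \(T-t\). Such weights are familiar from the test function
method \cite{MP2001}, and our damping estimate is modeled on the classical
proof of Hardy's inequality \cite[Chapter~IX]{HLP1952}.

Section~\ref{sec2} sets up the problem and states the theorems, and
Section~\ref{sec3} proves them. The appendix proves the continuation
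alternative and checks that our statements imply those of \cite{LZ2026} with
their exact constants. No lemma of \cite{LZ2026} is assumed.

\section{Preliminaries and main results}\label{sec2}

\subsection{Weak solutions, energy identity, and continuation}

The norm of \(L^\ell(\Omega)\) is denoted by \(\|\cdot\|_\ell\) and the inner
product of \(L^2(\Omega)\) by \((\cdot,\cdot)\). By \eqref{eq:range},
\(W_0^{1,p}(\Omega)\hookrightarrow H_0^1(\Omega)\hookrightarrow
L^{r+1}(\Omega)\). The energy is
\[
 E(t)=\frac12\|u_t(t)\|_2^2+J(u(t)),\qquad
 J(w)=\frac12\|\nabla w\|_2^2-\frac1{r+1}\|w\|_{r+1}^{r+1}.
\]

\begin{definition}[Weak solution]
A weak solution on \([0,T]\) is a function \(u\in C([0,T];H_0^1(\Omega))\)
with \(u_t\in C([0,T];L^2(\Omega))\cap L^p(0,T;W_0^{1,p}(\Omega))\) that takes
the initial data and satisfies
\begin{equation}\label{eq:weak}
 (u_t,\varphi)\Big|_0^t
 =\int_0^t\!\!\int_\Omega\Bigl(u_t\varphi_t-\nabla u\cdot\nabla\varphi
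 -|\nabla u_t|^{p-2}\nabla u_t\cdot\nabla\varphi
 +|u|^{r-1}u\varphi\Bigr)\dd x\dd s
\end{equation}
for \(0\leq t\leq T\) and
\(\varphi\in H^1(0,T;L^2(\Omega))\cap L^p(0,T;W_0^{1,p}(\Omega))\).
\end{definition}

The only result about \eqref{eq:problem} that we quote is the local theory,
on which \cite{LZ2026} also rests.

\begin{theorem}[{Local theory \cite[Theorem~1.2]{RW2012}}]\label{thm:local}
For all data as in \eqref{eq:range} there is \(T>0\) such that
\eqref{eq:problem} has exactly one weak solution on \([0,T]\), and
\begin{equation}\label{eq:energy}
 E(t)+\int_0^t\|\nabla u_t(s)\|_p^p\dd s=E(0),\qquad 0\leq t\leq T.
\end{equation}
\end{theorem}

Let \(\Tmax\) be the supremum of all \(T\) for which a weak solution exists on
\([0,T]\). Theorem~\ref{thm:local} applies from any initial time, so by
continuity, uniqueness and \eqref{eq:energy} hold on all of \([0,\Tmax)\).
From now on \(u\) is this maximal solution. The following statement is proved
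in the appendix.

\begin{proposition}[Continuation alternative]\label{prop:continuation}
If \(\Tmax<\infty\), then, as \(t\uparrow\Tmax\),
\begin{equation}\label{eq:blowup}
 E(t)\to-\infty,\qquad \|u(t)\|_{r+1}\to\infty,\qquad
 \|u_t(t)\|_2^2+\|\nabla u(t)\|_2^2\to\infty.
\end{equation}
\end{proposition}

\subsection{Potential well}

As in \cite{RTW2012,LZ2026}, the depth of the well and its unstable part are
\[
 d=\inf_{w\in H_0^1(\Omega)\setminus\{0\}}\,\sup_{\tau\geq0}J(\tau w),\qquad
 \mathscr W_2=\bigl\{w\in H_0^1(\Omega):
 J(w)<d,\ \|\nabla w\|_2^2<\|w\|_{r+1}^{r+1}\bigr\}.
\]
Let \(R\) be the best constant in
\(\|w\|_{r+1}^{r+1}\leq R\|\nabla w\|_2^{r+1}\) on \(H_0^1(\Omega)\), and put
\[
 \mathcal G(s)=\frac12s^2-\frac R{r+1}s^{r+1},\qquad s_0=R^{-1/(r-1)}.
\]
Then \(J(w)\geq\mathcal G(\|\nabla w\|_2)\), and \(\mathcal G\) decreases
strictly to \(-\infty\) on \([s_0,\infty)\). For \(\|\nabla w\|_2=1\), the
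maximum of \(J(\tau w)\) over \(\tau\geq0\) equals
\(\frac{r-1}{2(r+1)}\|w\|_{r+1}^{-2(r+1)/(r-1)}\). Hence
\begin{equation}\label{eq:depth}
 d=\frac{r-1}{2(r+1)}s_0^2=\mathcal G(s_0)>0.
\end{equation}

\subsection{Main results}

We call a triple \((\varepsilon,\delta,v_0)\) \emph{admissible} if
\(\varepsilon,\delta>0\), \(v_0\in W_0^{1,p}(\Omega)\), and
\[
 \nu:=(1-\varepsilon)(r+1)>p,\qquad \frac\nu2-1-\delta>0.
\]
Both inequalities hold for small \(\varepsilon\) and \(\delta\). As in
\cite{LZ2026}, we measure the error \(\eta=u_0-v_0\) by
\[
 C_\eta=\frac{\|\nabla\eta\|_2^2}{4\delta}
 +\frac{r^r\|\eta\|_{r+1}^{r+1}}{(r+1)^{r+1}\varepsilon^r}.
\]
For fixed \(\varepsilon\) and \(\delta\), density lets us make \(C_\eta\) as
small as we wish with \(v_0\in C_c^\infty(\Omega)\). If
\(u_0\in W_0^{1,p}(\Omega)\), the choice \(v_0=u_0\) gives \(C_\eta=0\). Set
\begin{equation}\label{eq:theta}
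 \sigma=\frac{\nu(p-1)}{p(\nu-1)}\in(0,1),\qquad
 \theta=\min\Bigl\{\frac\nu p-\sigma,\ \frac\nu2-1\Bigr\}>0,
\end{equation}
and
\[
 \Psi(k)=k\,(v_0,u_1)-\frac{(\sigma k)^{p-1}}\nu\|\nabla v_0\|_p^p
 -\frac\nu2k^2\|v_0\|_2^2,\qquad k>0.
\]
Each theorem specifies a number \(h_0\) and asserts the lifespan bound
\begin{equation}\label{eq:lifespan}
 \Tmax\leq\frac1{\theta k_0}
 \qquad\text{for every }k_0>0\text{ with }h_0+\Psi(k_0)>0.
\end{equation}
When \(h_0>0\), every small \(k_0\) qualifies, whatever the sign of
\((v_0,u_1)\).

\begin{theorem}[Negative initial energy]\label{thm:negative}
If \(E(0)<0\), then \(\Tmax<\infty\) and \eqref{eq:blowup} holds. In fact,
there are admissible triples with \(h_0:=-E(0)-C_\eta/\nu>0\), and
\eqref{eq:lifespan} holds for each of them.
\end{theorem}

\begin{theorem}[Unstable data below the well depth]\label{thm:well}
If \(E(0)<d\) and \(u_0\in\mathscr W_2\), then \(\Tmax<\infty\) and
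\eqref{eq:blowup} holds. In fact, define \(\tilde s>s_0\) by
\(\mathcal G(\tilde s)=E(0)\). There are admissible triples with
\begin{equation}\label{eq:gap}
 C_\eta<\Bigl(\frac\nu2-1-\delta\Bigr)\tilde s^2-\nu d,
\end{equation}
and \eqref{eq:lifespan} holds for each of them with \(h_0=d-E(0)\).
\end{theorem}

\begin{corollary}[Nonpositive initial energy]\label{cor:nonpositive}
Theorem~\ref{thm:well} applies whenever \(E(0)\leq0\) and
\((u_0,u_1)\neq(0,0)\).
\end{corollary}

\begin{theorem}[Positive initial energy]\label{thm:positive}
Let \(E(0)>0\). If an admissible triple satisfies
\begin{equation}\label{eq:criterion}
 E(0)+\frac{C_\eta}\nu<\sup_{k>0}\Psi(k),
\end{equation}
then \(\Tmax<\infty\), and \eqref{eq:blowup} and \eqref{eq:lifespan} hold with
\(h_0=-E(0)-C_\eta/\nu\).
\end{theorem}

These statements contain Theorems~2.5, 2.6, and 2.8 and Corollary~2.7 of
\cite{LZ2026}. Indeed, Proposition~\ref{prop:constants} shows that the pairing
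condition imposed there at positive energy implies \eqref{eq:criterion}, and
that one particular choice of \(k_0\) improves all three lifespan bounds of
that paper.

\section{Proofs of the main results}\label{sec3}

Fix an admissible triple, put \(c_0=1+\nu/2\), and define on \([0,\Tmax)\)
\[
 v=u-\eta,\qquad Y=(v,u_t),\qquad N=\|\nabla v\|_p,\qquad D=\|\nabla u_t\|_p.
\]
Relations involving time derivatives are understood almost everywhere. The
first lemma is the multiplier estimate of \cite{LZ2026}, which we read off
directly from \eqref{eq:weak}.

\begin{lemma}[Shifted multiplier]\label{lem:multiplier}
The functions \(N\), \(\|v\|_2^2\), and \(Y\) are locally absolutely
continuous on \([0,\Tmax)\). They satisfy \(|N'|\leq D\),
\((\|v\|_2^2)'=2Y\), and
\begin{equation}\label{eq:multiplier}
 Y'\geq-\nu E+c_0\|u_t\|_2^2-ND^{p-1}
 +\Bigl(\frac\nu2-1-\delta\Bigr)\|\nabla u\|_2^2-C_\eta.
\end{equation}
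\end{lemma}

\begin{proof}
Since \(v(t)=v_0+\int_0^tu_t(s)\dd s\), we have
\(v\in W^{1,p}(0,T;W_0^{1,p}(\Omega))\) for every \(T<\Tmax\), with
\(v_t=u_t\). This gives the claims about \(N\) and \(\|v\|_2^2\), and it
allows \(\varphi=v\) in \eqref{eq:weak}. Thus \(Y\) is locally absolutely
continuous and, by H\"older's inequality,
\[
 Y'\geq\|u_t\|_2^2-\|\nabla u\|_2^2+\|u\|_{r+1}^{r+1}-ND^{p-1}
 -\bigl(\|\nabla u\|_2\|\nabla\eta\|_2+\|u\|_{r+1}^r\|\eta\|_{r+1}\bigr).
\]
By Young's inequality, the last bracket is at most
\(\delta\|\nabla u\|_2^2+\varepsilon\|u\|_{r+1}^{r+1}+C_\eta\). Now substitute
\((1-\varepsilon)\|u\|_{r+1}^{r+1}
=\frac\nu2\bigl(\|u_t\|_2^2+\|\nabla u\|_2^2\bigr)-\nu E\).
\end{proof}

\begin{lemma}[Functional with a prescribed weight]\label{lem:functional}
Let \(E_*\in\mathbb R\) satisfy
\begin{equation}\label{eq:level}
 \Bigl(\frac\nu2-1-\delta\Bigr)\|\nabla u(t)\|_2^2-C_\eta\geq\nu E_*,
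 \qquad 0\leq t<\Tmax.
\end{equation}
Then \eqref{eq:lifespan} holds with \(h_0=E_*-E(0)\).
\end{lemma}

\begin{proof}
Put \(h=E_*-E\). By \eqref{eq:energy}, \eqref{eq:multiplier}, and
\eqref{eq:level},
\begin{equation}\label{eq:system}
 h'=D^p,\qquad Y'-\nu h\geq c_0\|u_t\|_2^2-ND^{p-1}.
\end{equation}
Let \(h_0+\Psi(k_0)>0\), and suppose that \(T:=1/(\theta k_0)<\Tmax\). The
weight \(k(t)=1/(\theta(T-t))\) satisfies \(k(0)=k_0\) and
\(k'=\theta k^2\). On \([0,T)\) define
\[
 G=h+kY-\frac Q\nu-ck^2\|v\|_2^2,\qquad
 Q=(\sigma k)^{p-1}N^p,\qquad c=\frac{\nu-\theta}2.
\]
Since \(0<c<\nu/2\), we have \(G(0)\geq h_0+\Psi(k_0)>0\). We claim that
\(G'\geq\nu kG\).

Apply Young's inequality twice to the numbers \(D\) and \(\sigma kN\). Using
\((\sigma kN)^p=\sigma kQ\) and \eqref{eq:theta}, we find
\begin{align*}
 kND^{p-1}&\leq\frac1\sigma\Bigl(\frac{D^p}{p'}+\frac{\sigma kQ}p\Bigr)
 =\Bigl(1-\frac1\nu\Bigr)D^p+\frac{kQ}p,\\
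 \frac{Q'}\nu&\leq\frac{p(\sigma kN)^{p-1}D+(p-1)\theta kQ}\nu
 \leq\frac{D^p+(p-1)(\sigma+\theta)kQ}\nu
 \leq\frac{D^p}\nu+\frac{kQ}{p'}.
\end{align*}
The sum of these two lines is
\begin{equation}\label{eq:damping}
 kND^{p-1}+\frac{Q'}\nu\leq D^p+kQ.
\end{equation}
Now differentiate \(G\), note that \(\nu-\theta+2c=4c\), and use
\eqref{eq:system} and \eqref{eq:damping}:
\begin{align*}
 G'-\nu kG
 &=k(Y'-\nu h)+D^p+kQ-\frac{Q'}\nu-4ck^2Y+c(\nu-2\theta)k^3\|v\|_2^2\\
 &\geq k\Bigl(c_0\|u_t\|_2^2-4c\,(kv,u_t)+c(\nu-2\theta)\|kv\|_2^2\Bigr)\\
 &\geq c_0k\Bigl\|u_t-\frac{2c}{c_0}kv\Bigr\|_2^2\geq0.
\end{align*}
The last line holds because
\(c_0(\nu-2\theta)-4c=\nu(\nu/2-1-\theta)\geq0\). This proves the claim.

Consequently \((T-t)^{\nu/\theta}G(t)\) is nondecreasing, and
\(G(t)\to\infty\) as \(t\uparrow T\). On the other hand,
\[
 G\leq h+(kv,u_t)-c\|kv\|_2^2\leq h+\frac{\|u_t\|_2^2}{4c},
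\]
and the right-hand side is continuous on \([0,T]\) because \(T<\Tmax\). This
contradiction shows that \(\Tmax\leq T\).
\end{proof}

In each theorem, \eqref{eq:blowup} follows from \(\Tmax<\infty\) by
Proposition~\ref{prop:continuation}, so it remains to choose \(E_*\).

\subsection{Proof of Theorem~\ref{thm:negative}}
Condition \eqref{eq:level} always holds with \(E_*=-C_\eta/\nu\), so
Lemma~\ref{lem:functional} gives \eqref{eq:lifespan}. If \(v_0\) is close
enough to \(u_0\) in \(H_0^1(\Omega)\), then \(h_0>0\), and hence
\(\Tmax<\infty\).\qed

\subsection{Proofs for data in the potential well}

\begin{proof}[Proof of Theorem~\ref{thm:well}]
We use a standard continuity argument; see \cite{Vitillaro1999}. From
\(\|\nabla u_0\|_2^2<\|u_0\|_{r+1}^{r+1}\leq R\|\nabla u_0\|_2^{r+1}\) we get
\(\|\nabla u_0\|_2>s_0\). Since
\(\mathcal G(\|\nabla u(t)\|_2)\leq E(t)\leq\mathcal G(\tilde s)\), the
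continuous function \(\|\nabla u(t)\|_2\) takes no value in
\([s_0,\tilde s)\). Therefore \(\|\nabla u(t)\|_2\geq\tilde s\) on
\([0,\Tmax)\).

By \eqref{eq:depth}, the right-hand side of \eqref{eq:gap} tends to
\(\frac{r-1}2(\tilde s^2-s_0^2)>0\) as \(\varepsilon,\delta\to0\). Thus
\eqref{eq:gap} holds if we first take \(\varepsilon,\delta\) small and then
\(v_0\) close to \(u_0\). For any triple satisfying \eqref{eq:gap}, condition
\eqref{eq:level} holds with \(E_*=d\), and Lemma~\ref{lem:functional} applies
with \(h_0=d-E(0)>0\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonpositive}]
Here \(u_0\neq0\), since otherwise \(E(0)\leq0\) would force \(u_1=0\). As
\(J(u_0)\leq0<d\), we get
\(\|u_0\|_{r+1}^{r+1}\geq\frac{r+1}2\|\nabla u_0\|_2^2>\|\nabla u_0\|_2^2\),
so \(u_0\in\mathscr W_2\).
\end{proof}

\subsection{Proof of the positive-energy criterion}
Lemma~\ref{lem:functional} places no condition on the sign of \(h_0\). Apply
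it with \(E_*=-C_\eta/\nu\). By \eqref{eq:criterion}, some \(k_0>0\) satisfies
\(h_0+\Psi(k_0)>0\), and Theorem~\ref{thm:positive} follows.\qed

\begin{remark}
The data of \cite[Remark~3.6]{LZ2026} show that \eqref{eq:criterion} can be met
at any prescribed positive energy. Take \(u_0=v_0=L\varphi\) and
\(u_1=b_L\varphi\), where \(0\neq\varphi\in C_c^\infty(\Omega)\), \(L\) is
large, and \(b_L>0\) is determined by the energy. Then \(b_L\) is of order
\(L^{(r+1)/2}\), and
\(\Psi(L^{-p'})=L^{1-p'}b_L\|\varphi\|_2^2-O(1)\to\infty\) as \(L\to\infty\).
\end{remark}

\appendix
\section{Auxiliary results}

\subsection{The continuation alternative}

\begin{proof}[Proof of Proposition~\ref{prop:continuation}]
Write \(T=\Tmax\) and \(X=W_0^{1,p}(\Omega)\), and suppose that the
nonincreasing function \(E\) is bounded below. Then \(u_t\in L^p(0,T;X)\) by
\eqref{eq:energy}, so \(u=u_0+\int_0^tu_t(s)\dd s\) extends to an element of
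\(C([0,T];H_0^1(\Omega))\). In particular, \(\Delta u\) and \(|u|^{r-1}u\) are
bounded in \(H^{-1}(\Omega)\hookrightarrow X^*\). Since
\(\|\Delta_pu_t\|_{X^*}\leq\|\nabla u_t\|_p^{p-1}\), \eqref{eq:weak} gives
\[
 u_{tt}=\Delta u+\Delta_pu_t+|u|^{r-1}u\in L^{p'}(0,T;X^*).
\]
A function in \(L^p(0,T;X)\) whose derivative lies in \(L^{p'}(0,T;X^*)\)
belongs to \(C([0,T];L^2(\Omega))\)
\cite[Proposition~III.1.2]{Showalter1997}. Applying this to \(u_t\), we see
that \(u\) is a weak solution on the closed interval \([0,T]\).

Continue it by the solution of Theorem~\ref{thm:local} with data
\((u(T),u_t(T))\). As \eqref{eq:weak} is additive over adjacent time
intervals, we obtain a weak solution on a longer interval, contrary to the
definition of \(\Tmax\). Hence \(E(t)\to-\infty\). The other two limits follow
from \(-(r+1)E\leq\|u\|_{r+1}^{r+1}\leq R\|\nabla u\|_2^{r+1}\).
\end{proof}

\subsection{The constants of Liao and Zhang}

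This subsection only translates \eqref{eq:lifespan} into the notation of
\cite{LZ2026}; nothing above depends on it. Let
\(\|w\|_2\leq C_P\|\nabla w\|_p\) and \(\|w\|_{r+1}\leq C_E\|\nabla w\|_p\) on
\(W_0^{1,p}(\Omega)\). In all three theorems of \cite{LZ2026}, the parameters
satisfy
\begin{gather*}
 p<\lambda<\nu,\qquad (3-p)\lambda<2,\qquad \mu=\frac{\lambda+\nu}2,\qquad
 \beta=\frac{\lambda-p}{p-1},\qquad 0<m\leq\frac{\nu-\lambda}{4\lambda},\\
 \widehat C=\frac{C_P^2}{c_0}(\beta^2+\mu^2),\qquad
 \mathcal R_0\geq\max\Bigl\{1,\ \|\nabla v_0\|_p,\
 \bigl(2\widehat C\kappa^{3-p}/m\bigr)^{(p-1)/2}\Bigr\},\\
 a=\kappa\mathcal R_0^{-\lambda/(p-1)},\qquad
 M=M_0+\frac2{r+1}\bigl(C_E+\|\eta\|_{r+1}\bigr)^{r+1}.
\end{gather*}
(The upper bound for \(m\) comes from taking \(z=1\) in the infimum that
defines it there.) Put
\(\rho=a\mathcal R_0^\beta=\kappa\mathcal R_0^{-p'}\). With \(h_0\) as in our
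theorems, the remaining choices and hypotheses of \cite{LZ2026} read as
follows.
\begin{enumerate}
\item In the setting of Theorem~\ref{thm:negative}:
\(\kappa^{p-1}=\lambda h_0/4\), \(\rho|(v_0,u_1)|\leq h_0/4\), \(M_0=0\), and
\(g:=h_0/2\).
\item In the setting of Theorem~\ref{thm:well}: the same, but with
\(M_0=d+2\max\{E(0),0\}\).
\item For \(E(0)>0\) and \(h_0=-E(0)-C_\eta/\nu\):
\(\kappa^{p-1}=-2\lambda h_0\), \(M_0=2E(0)\), and
\(g:=\rho\,(v_0,u_1)+3h_0>0\). The last inequality is their pairing condition.
\end{enumerate}

\begin{proposition}\label{prop:constants}
In each case, \(k_0=(1+\beta/\lambda)\rho\) satisfies \(h_0+\Psi(k_0)>0\), and
\begin{equation}\label{eq:LZ}
 \Tmax\leq\frac1{\theta k_0}\leq\frac1{\beta\rho}
 <\frac{r+1}{a\mu\beta}\Bigl(\frac{M+aC_P\sqrt M}g\Bigr)^{\beta/(r+1)}.
\end{equation}
The right-hand side is the lifespan bound of \cite{LZ2026}.
\end{proposition}

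\begin{proof}
Let \(\omega=1+\beta/\lambda=p'(1-1/\lambda)\). The condition
\((3-p)\lambda<2\) means that \(\beta<\lambda/2-1\). Since \(\nu<6\), it gives
\(\beta\nu<3(\lambda-2)<\lambda^2\). Recalling that \(1/\sigma=p'(1-1/\nu)\),
we obtain
\[
 1<\omega<\tfrac32,\qquad \sigma\omega\leq1,\qquad \omega\nu\leq2\mu,\qquad
 \omega\theta\geq\min\Bigl\{\frac{\omega\lambda}p-1,\ \frac\nu2-1\Bigr\}=\beta.
\]
The lower bounds for \(\mathcal R_0\), together with \(c_0\leq4\), yield
\((\sigma k_0)^{p-1}\|\nabla v_0\|_p^p\leq\kappa^{p-1}\) and
\[
 \frac\nu2k_0^2\|v_0\|_2^2
 \leq\frac{\nu\omega^2}2C_P^2\kappa^2\mathcal R_0^{-2/(p-1)}
 \leq\frac{\nu\omega^2m}{\mu^2}\kappa^{p-1}
 \leq\frac{4m}\nu\kappa^{p-1}
 \leq\Bigl(\frac1\lambda-\frac1\nu\Bigr)\kappa^{p-1}.
\]
Hence \(h_0+\Psi(k_0)\geq h_0+\omega\rho\,(v_0,u_1)-\kappa^{p-1}/\lambda\).
This is at least \(3h_0/8>0\) in cases (i) and (ii), and at least \(g>0\) in
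case (iii). The first two inequalities in \eqref{eq:LZ} now follow from
\eqref{eq:lifespan} and \(\omega\theta\geq\beta\).

Since \(\mu<r+1\) and \(\rho=a\mathcal R_0^\beta\), the third follows once we
show that \(g\leq(M+aC_P\sqrt M)\mathcal R_0^{r+1}\). Note that
\(\|u_0\|_{r+1}\leq(C_E+\|\eta\|_{r+1})\mathcal R_0\). In cases (i) and (ii),
this gives
\[
 g\leq h_0\leq M_0+\frac{\|u_0\|_{r+1}^{r+1}}{r+1}\leq M\mathcal R_0^{r+1}.
\]
In case (iii), it gives
\(\|u_1\|_2^2\leq2E(0)+\frac2{r+1}\|u_0\|_{r+1}^{r+1}\leq
M\mathcal R_0^{r+1}\). As \(\beta+1<(r+1)/2\),
\[
 g\leq\rho\|v_0\|_2\|u_1\|_2
 \leq aC_P\sqrt M\,\mathcal R_0^{\beta+1+(r+1)/2}
 \leq aC_P\sqrt M\,\mathcal R_0^{r+1}.\qedhere
\]
\end{proof}

\end{document}
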